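\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Eigenvalues of $p$-adic integral operators]{Transcendence of eigenvalues of $p$-adic integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P\in\Q_p[x,y]$ be homogeneous, and let $A_{P,s,\chi}$ be the integral operator with kernel $|P(x,y)|^s$ on the $\chi$-eigenspace of $\Z_p^\times$ in $L^2(\Z_p)$. Etingof and Kazhdan expressed $\det(1-uA_{P,s,\chi})$ as a limit of $q$-Wronskians and predicted that the eigenvalues are typically transcendental functions of $p^s$. We replace the limit by one $q$-hypergeometric series with matrix parameters, and prove the prediction as a dichotomy: outside an explicit list of triangular cases, the operator has infinitely many eigenvalues and only finitely many of them are algebraic functions of $p^s$. The entire spectrum on $L^2(\Z_p)$ is algebraic exactly when $P$ is a monomial or a multiple of a power of a linear form.
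\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P\in\Q_p[x,y]$ be a homogeneous polynomial of degree $d\ge1$. For ${\rm Re}(s)>0$ the formula
$$
(A_{P,s}f)(y)=\frac1{1-p^{-1}}\int_{\Z_p}|P(x,y)|^sf(x)\,|dx|
$$
defines a compact operator on $L^2(\Z_p)$ which commutes with $\Z_p^\times$. Given a character $\chi$ of $\Z_p^\times$, let $A_{P,s,\chi}$ be its restriction to the functions with $f(\xi x)=\chi(\xi)f(x)$. This restriction is trace class, and we study its {\bf characteristic function}
$$
h(u)=\det(1-uA_{P,s,\chi}).
$$

Etingof and Kazhdan (\cite{EK}, Theorem 1.1) showed that $h$ is a limit of $q$-Wronskians of $q$-hypergeometric functions. Since these Wronskians usually do not factor, they asserted, without proof, that the eigenvalues are typically transcendental functions of $p^s$, unlike those expected for the $p$-adic integrable systems of \cite{K}. Our aim is to compute $h$ without a limit and to decide when its zeros are algebraic.

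Rescale $P$ so that $P=x^{d-l}y^lQ(x/y)$ with $Q(0)=1$, and put
$$
r=\deg Q,\qquad t=p^{-s},\qquad q=p^{-1}t^d,\qquad \delta=\delta_{1,\chi},
$$
$$
\zeta_j=\frac1{1-p^{-1}}\int_{\Z_p^\times}|Q(p^{-j}x)|^s\chi(x)\,|dx|,\qquad R(z)=\sum_{j\in\Z}(\zeta_j-\delta)z^j .
$$
The rational function $R$ is the 2-variable zeta-function of \cite{EK}. Let $\alpha_-=\delta$ and $\alpha_+=\delta t^{-r}$. Let $k_\pm$ be the least integer $\ge\delta$ such that $\zeta_{\pm(j+1)}=\alpha_\pm\zeta_{\pm j}$, identically in $s$, for all $j\ge k_\pm$. Thus $k_-$ is the size of the Wronskian in \cite{EK}.

\begin{theorem}\label{th1}
There are explicit matrices $C_0,C_1$ of size $\binom{k_++k_-}{k_-}$, polynomial in $t^{-r}$ and the $\zeta_j$, a constant column $\one$ and a constant row $\ell$, such that $h(u)=\ell Y(u)$, where
\begin{equation}\label{series}
Y(u)=\sum_{n\ge0}q^{\frac{n(n-1)}2}u^n\,(1-q^nC_0)^{-1}C_1\cdots(1-qC_0)^{-1}C_1\one .
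\end{equation}
The eigenvalues of $C_0$ belong to $\{0,1,t^{-r}\}$. The series is holomorphic for $u\in\C$, ${\rm Re}(s)>-\frac1d$, and satisfies
\begin{equation}\label{system}
Y(u)=C(u)Y(qu),\qquad C(u):=C_0+uC_1 .
\end{equation}
\end{theorem}

An {\bf eigenvalue branch} is a nowhere vanishing holomorphic function $\lambda(s)$ on a disk with $h(\lambda(s)^{-1})=0$. It is {\bf algebraic} if it is algebraic over $\C(p^s)$. Call the pair $(P,\chi)$ {\bf triangular} if either
\begin{itemize}
\item $\chi\ne1$ and $k_+k_-=0$, or
\item $\chi=1$ and $P$ is a monomial or a multiple of a power of a linear form.
\end{itemize}
The following dichotomy is our main result.

\begin{theorem}\label{th2}
If $(P,\chi)$ is triangular, every eigenvalue branch is algebraic. If it is not, then only finitely many algebraic functions of $p^s$ occur as eigenvalue branches. In the latter case, for all $s$ outside a countable set, $A_{P,s,\chi}$ has infinitely many eigenvalues, and all but finitely many of them are transcendental over $\Q(p^s)$.
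\end{theorem}

In two situations we can show that there are no exceptions.

\begin{theorem}\label{th3}
(i) If $(P,1)$ is not triangular, the spectral radius of $A_{P,s}$, $s>0$, is a transcendental function of $p^s$.

(ii) If $\chi\ne1$ and $\min(k_+,k_-)=1$, no eigenvalue branch is algebraic.
\end{theorem}

If $(P,1)$ is triangular then so is every $(P,\chi)$, since for $\chi\neq1$ at most one $\zeta_j$ is then nonzero. Hence all eigenvalue branches of $A_{P,s}$ are algebraic if and only if $P$ is a monomial or a multiple of a power of a linear form.

The method also applies to individual values of $s$, such as rational ones.

\begin{theorem}\label{th4}
Suppose that ${\rm Re}(s)>0$ and $p^s$ is algebraic. For every $D$, the eigenvalues of $A_{P,s,\chi}$ which are algebraic numbers of degree $\le D$ lie in finitely many progressions $\lambda q^{\Z}$. If $R(0),R(\infty)\in\{0,\infty\}$, there are only finitely many such eigenvalues.
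\end{theorem}

We do not prove that the finite exceptional set in Theorem \ref{th2} is always empty. Nor do we prove that any eigenvalue at a rational $s$ is a transcendental number, as \cite{EK}, Remark 1.2 expects.

\begin{remark}
The proof of Theorem \ref{th1} is a discrete form of the reduction of semi-separable Fredholm determinants to finite ones (\cite{GM}). The proof of Theorem \ref{th2} rests on a finiteness theorem for algebraic zeros of solutions of $q$-difference systems of any order (Theorem \ref{fin}). The closest precedents we know are the results of Bundschuh--Waldschmidt \cite{BW} and Duverney \cite{Du} on values of solutions of first order equations. Dividing a solution by factors vanishing at its algebraic zeros is an idea used by Andr\'e \cite{An}, and our zero estimate follows the pattern of Shidlovskii's lemma \cite{Sh}. Lemma \ref{sml} is close to the work of B\'ezivin \cite{Bz} and Garoufalidis \cite{Ga} on $q$-holonomic sequences; we prove the form we need.
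\end{remark}

Section 2 collects the properties of the $\zeta_j$. In Section 3 we construct $C(u)$ and prove Theorem \ref{th1}. In Section 4 we show, using all places of a number field, that every conjugate of an algebraic eigenvalue is again an eigenvalue. In Section 5 we show that such eigenvalues occupy finitely many $q$-orbits, and that each orbit contains finitely many. Theorems \ref{th2}--\ref{th4} are deduced in Section 6, and Section 7 contains examples.

\section{Zeta-functions}

Near a root $x_0\in\Q_p$ of $Q$ of multiplicity $e$, the function $|Q|$ is a constant times $|x-x_0|^e$, and away from the roots it is locally constant. Hence $\zeta_j\in\Q(\chi)(t)$, and every pole of $\zeta_j$ in $\C^\times$ satisfies $t^e=p$ for such an $e$. Put $t_0=p^{1/d}$, so that $|q|<1$ means $|t|<t_0$. As $e\le d$, the $\zeta_j$ are holomorphic for $0<|t|<t_0$.

Let $a$ be the leading coefficient of $Q$. Then $\zeta_j=\delta$ for $j\ll0$ and $\zeta_j=\delta|a|^st^{-rj}$ for $j\gg0$, so
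\begin{equation}\label{R}
R(z)=R_0(z)+\delta\Big(\frac{|a|^s}{1-t^{-r}z}-\frac1{1-z}\Big)
\end{equation}
with $R_0$ a Laurent polynomial. For $\chi=1$, the value $R(0)$ is finite exactly when $k_-=1$, and then equals $\zeta_0-1$. Likewise $R(\infty)$ is finite exactly when $k_+=1$, and then equals $\zeta_0-t^r\zeta_1$.

\begin{lemma}\label{att0}
Let $\chi=1$ and let $(P,1)$ be non-triangular. Then $r\ge1$, all $\zeta_j$ are regular and positive at $t_0$, and $R(q^i)\in\C(t)$ is nonzero for each integer $i\ne0$.
\end{lemma}

\begin{proof}
We have $r\ge 1$ as $P$ is not a monomial. All multiplicities $e$ are less than $d$, so the integrals $\zeta_j$ converge at $s=-\frac1d$. By \eqref{R}, $R(q^i)$ has a pole at $t_0$.
\end{proof}

Normalize the functions $\chi(p^{-n}x)1_{|x|=p^{-n}}$, $n\ge0$, to get an orthonormal basis. As in \cite{EK}, Section 3, the matrix of $A_{P,s,\chi}$ in this basis is $(p^{1/2}t^{l-d})^{m-n}q^m\zeta_{m-n}$. For ${\rm Re}(s)>0$ the kernel is bounded, so these entries are $O(p^{-(m+n)/2})$. Diagonal conjugation preserves principal minors, hence
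\begin{equation}\label{B}
h(u)=\det(1-uB),\qquad B=(q^m\zeta_{m-n})_{m,n\ge0},
\end{equation}
the determinant being the limit of finite sections.

For $\chi=1$, interchanging $x$ and $y$ and rescaling $P$ replaces $R(z)$ by $|a|^{-s}R(t^r/z)$ and $h(u)$ by $h(|a|^{-s}u)$. We call this {\bf transposition}.

\section{The transfer matrix and proof of Theorem \ref{th1}}

In this section $s$ may be variable or fixed. In the second case we define $k_\pm$ using only the given value of $s$.

\subsection{The matrix $C(u)$}
Let $V_\pm=\C^{k_\pm}$, with basis $e_i$. Define $S_\pm e_i=e_{i+1}$ for $i<k_\pm$ and $S_\pm e_{k_\pm}=\alpha_\pm e_{k_\pm}$. Let $\bb_\pm=e_1$, and let $\cc_\pm$ be the row $(\zeta_{\pm1},\dots,\zeta_{\pm k_\pm})$. Then
$$
\zeta_{\pm j}=\cc_\pm S_\pm^{j-1}\bb_\pm\qquad(j\ge1).
$$
Let $\mathcal F$ be the space of functions of $X\in{\rm Hom}(V_-,V_+)$ spanned by the minors of $X$, including the empty minor $\one$. It has dimension $\binom{k_++k_-}{k_-}$ and contains every function of the form $\det(M_0+M_1XM_2)$. Put $\ell(\phi)=\phi(0)$ and
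\begin{equation}\label{Cdef}
\begin{gathered}
(C(u)\phi)(X)=\pi\,\phi(X'),\qquad \pi=1-u(\zeta_0+\cc_+X\bb_-),\\
X'=S_+XS_-+\tfrac u\pi(\bb_++S_+X\bb_-)(\cc_-+\cc_+XS_-).
\end{gathered}
\end{equation}
If $\phi$ is the minor with rows $I$ and columns $J$, then
$$
C(u)\phi=\det\begin{pmatrix}1-u(\zeta_0+\cc_+X\bb_-)&-u(\cc_-+\cc_+XS_-)_J\\ (\bb_++S_+X\bb_-)_I&(S_+XS_-)_{IJ}\end{pmatrix}.
$$
Thus $C(u)$ preserves $\mathcal F$ and has the form $C_0+uC_1$, with $(C_0\phi)(X)=\phi(S_+XS_-)$. Each of $S_\pm$ has at most one nonzero eigenvalue, counted with multiplicity. So $C_0$ has the eigenvalue $1$ on constants, eigenvalues in $\{0,\alpha_+\alpha_-\}$ on linear functions, and is nilpotent on larger minors.

\subsection{Proof of Theorem \ref{th1}}
Define $D_n(u)\in\mathcal F$ by
$$
D_n(u)(X)=\det\big(\delta_{ij}-uq^i(\zeta_{i-j}+\cc_+S_+^iXS_-^j\bb_-)\big)_{0\le i,j<n}.
$$
The corner entry of this matrix is $\pi$. For $i,j\ge1$, the entries in positions $(0,j)$ and $(i,0)$ are
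$$
-u(\cc_-+\cc_+XS_-)S_-^{j-1}\bb_-\quad\text{and}\quad -uq^i\cc_+S_+^{i-1}(\bb_++S_+X\bb_-).
$$
The Schur complement of the corner is therefore the same matrix of size $n-1$, with $(u,X)$ replaced by $(qu,X')$. Hence $D_n(u)=C(u)D_{n-1}(qu)$.

Let ${\rm Re}(s)>0$. The coefficients of $u$ in the $i$-th row are $O(|qt^{-r}|^i)=O(p^{-i})$, uniformly in $j$. Expanding in principal minors and using Hadamard's inequality, we see that $D_n(u)$ converges to an entire function $Y(u)$. It satisfies \eqref{system} and $Y(0)=\one$, and $\ell Y=h$ by \eqref{B}. For the Taylor coefficients, \eqref{system} reads
$$
(1-q^nC_0)Y_n=q^{n-1}C_1Y_{n-1}.
$$
If $|t|<t_0$ then $|q|<1$ and $|qt^{-r}|<1$. So the matrices $(1-q^nC_0)^{-1}$, $n\geq1$, exist and are locally uniformly bounded. This gives \eqref{series} and its convergence. \qed

\subsection{Singular points}

\begin{lemma}\label{inv}
Let $u\ne0$ be an element of a field containing $t$ and the $\zeta_j$. Then $C(u)$ is invertible unless $uR(0)=1$ or $uR(\infty)=1$.
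\end{lemma}

\begin{proof}
If $k_+k_-=0$ then $C(u)=1-u\zeta_0$, and $\zeta_0$ is $R(0)$ or $R(\infty)$. So let $k_\pm\ge1$. Then $\cc_+\neq0$, so $\pi$ is a nonzero polynomial in $X$, and it suffices to show that $X\mapsto X'$ is birational.

Consider the space of triples $(w,f,v')\in V_+\oplus\C\oplus V_-$, with scalars suitably extended, such that
$$
(u^{-1}-\zeta_0)f=\cc_+w+\cc_-v'.
$$
It has dimension $k_++k_-$. Put $v=S_-v'+\bb_-f$ and $w'=S_+w+\bb_+f$. If $\pi\neq0$ and $w=Xv$, then $f=\frac u\pi(\cc_-+\cc_+XS_-)v'$ and $w'=X'v'$. So if both maps $(w,f,v')\mapsto(w,v)$ and $(w,f,v')\mapsto(w',v')$ are injective, a fixed linear automorphism carries the graph of $X$ to that of $X'$, and we are done.

The kernel of the first map is given by $w=0$, $S_-v'+\bb_-f=0$ and $(u^{-1}-\zeta_0)f=\cc_-v'$. Write $k=k_-$. For $k\ge2$ these equations say that $f=v'_1=\dots=v'_{k-2}=0$, $v'_{k-1}=-\alpha_-v'_k$ and $(\zeta_{-k}-\alpha_-\zeta_{1-k})v'_k=0$. The last coefficient is nonzero by minimality of $k$. For $k=1$ the corresponding coefficient is $\zeta_{-1}-\alpha_-(\zeta_0-u^{-1})$, which vanishes only if $\chi=1$ and $uR(0)=1$. The second map is treated in the same way, with $R(\infty)$ in place of $R(0)$.
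\end{proof}

\section{Conjugates of an algebraic eigenvalue}

Write $h=\sum h_n(t)u^n$. By \eqref{series}, $h_n\in\Q(\chi)(t)$ and $\ord_{t=0}h_n\ge\frac d2n(n-1)-O(n)$. So $h$, and likewise $Y$, is an entire function over $\C((t))$. For a monic $f\in\C(t)[u]$ put
$$
\bar h=\sum_nh_n\cdot(u^n\bmod f)\in\C((t))[u].
$$
This polynomial agrees with $h$ at the roots of $f$. We say that $f$ {\bf divides} $h$ if $\bar h=0$.

\begin{lemma}\label{conv}
The coefficients of $\bar h$ are the Laurent expansions of meromorphic functions on the disk $|t|<t_0$ with finitely many nonzero points removed. If $f$ and $\chi$ are defined over a number field $K$, the same holds on the disk $|t|_v\le\rho$ for every place $v$ of $K$ and every $\rho<|p|_v^{1/d}$.
\end{lemma}

\begin{proof}
On such a closed disk $|q|_v$ is bounded by a number less than $1$. The coefficients of $C_0,C_1,f$ and the functions $(1-q^nt^{-r})^{-1}$, $n\geq 1$, have finitely many poles there in total. Outside small neighborhoods of these poles and of $0$, the $n$-th term of $\bar h$ is bounded by $c^n|q|_v^{n(n-1)/2}$, by \eqref{series}. For large $n$ this term is regular at $0$, so by the maximum principle the series also converges uniformly near $0$.
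\end{proof}

We use the following case of the {\bf P\'olya--Bertrandias theorem} (\cite{Am}, Th\'eor\`eme 5.4.6). Let $\gamma\in K[[t]]$ have $v$-integral coefficients for almost all $v$, and $v$-adic radius of convergence at least $\rho_v$ for all $v$. Suppose that almost all $\rho_v$ equal $1$ and that $\prod_v\rho_v^{[K_v:\Q_v]}=1$. If, at one archimedean place, $\gamma$ continues analytically across an arc of the circle $|t|=\rho_v$, then $\gamma$ is rational.

\begin{proposition}\label{conj}
Let $f\in\C(t)[u]$ be monic and irreducible. If the resultant of $f$ and $\bar h$ is zero, then $f$ divides $h$. In particular, if $\lambda$ is an algebraic eigenvalue branch, the minimal polynomial of $\lambda^{-1}$ divides $h$.
\end{proposition}

\begin{proof}
The monic polynomial $g=\gcd(f,\bar h)\in\C((t))[u]$ is nonconstant. Its roots are zeros of an entire function over $\Q(\chi)((t))$, so by Weierstrass preparation they are Puiseux series with algebraic coefficients. Being algebraic over $\C(t)$, they are then algebraic over $\overline\Q(t)$. Hence $f\in K(t)[u]$ and $g\in K((t))[u]$ for some number field $K\supset\Q(\chi)$.

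Let $\gamma$ be a coefficient of $g$, multiplied by a nonzero polynomial in $t$ so as to be integral over $K[t]$. Then $\gamma\in K[[t]]$. By Euclid's algorithm, $\gamma$ is a rational expression over $K(t)$ in the coefficients of $\bar h$. By Lemma \ref{conv}, it is meromorphic on each disk $|t|_v\le\rho<|p|_v^{1/d}$ with finitely many points removed. Integrality over $K[t]$ makes it holomorphic and bounded there. The missing points are thus removable singularities, in the rigid analytic case as in the complex one. So the $v$-adic radius of convergence of $\gamma$ is at least $\rho_v=|p|_v^{1/d}$.

These radii satisfy the product formula. Since $\gamma$ is algebraic, its coefficients are $v$-integral for almost all $v$ by Eisenstein's theorem, and it continues across an arc of each archimedean circle. Therefore $\gamma$ is rational. Thus $g\in K(t)[u]$, and $g=f$ by irreducibility.

For the last statement, the resultant vanishes on an open set of $t$, hence identically.
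\end{proof}

By Lemma \ref{conv}, if $f$ divides $h$ then all roots of $f$ are zeros of $h$. This holds both for Puiseux series and for all but finitely many complex $t$ with $|t|<t_0$.

\section{Algebraic zeros of solutions of $q$-difference equations}

\subsection{Finiteness of the number of orbits}
In this subsection $K$ is a number field or $\C(t)$. We write $\hgt(x_1,\dots,x_i)=\sum_v\log\max(1,|x_1|_v,\dots,|x_i|_v)$, normalized by the product formula. Fix a place $w$, an embedding of $\overline K$ into $\overline{K_w}$, and any $q\in K$ with $0<|q|_w<1$. Call two irreducible polynomials {\bf equivalent} if one is proportional to the other after a substitution $u\mapsto q^ju$.

\begin{theorem}\label{fin}
Let $Y$ be a column of power series over $K$, entire at $w$, with $Y(u)=C(u)Y(qu)$ for a matrix $C$ over $K[u]$. Let $h\ne0$ be a component of $Y$ and $0<\varepsilon\le1$. Then the irreducible $f\in K[u]$ such that at least $\varepsilon\deg f$ roots of $f$ are zeros of $h$ form finitely many equivalence classes.
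\end{theorem}

\begin{proof}
{\bf Step 1: reduction.} Let $\mathcal L_i$ be the $K[u]$-module spanned by the monomials of degree $i$ in the components of $Y$. It is free, and stable under $(\sigma F)(u)=F(u/q)$. Its rank grows at most polynomially in $i$, so ${\rm rk}\,\mathcal L_{i-1}\ge(1-\frac\varepsilon2)\,{\rm rk}\,\mathcal L_i$ for some $i\ge1$. Replace $Y$ by a basis of this $\mathcal L_i$, of length $n$, and $C$ by the corresponding matrix. The components of $Y$ are now independent over $K(u)$, so $\det C\ne0$.

Identify a row $G\in\M:=K(u)^n$ with the function $GY$. Then $\sigma G=G(u/q)C(u/q)$. A {\bf submodule} is a $\sigma$-stable subspace of $\M$. For a subspace $\N$ and $x\in\overline K$, let $\N_x$ be its fiber: the space of values at $x$ of the elements of $\N\otimes\overline K$ regular at $x$. Let $\W$ be the span of $h\mathcal L_{i-1}$, so $\dim\W\ge(1-\frac\varepsilon2)n$. Call $x$ {\bf good} if $\W_xY(x)=0$. All but finitely many zeros of $h$ in $\overline K$ are good.

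Suppose the theorem is false. Conjugate elements of $\overline K^\times$ lie in distinct $q$-orbits, as $q$ is not a root of unity. So there are arbitrarily large finite Galois-stable sets $\Omega\subset\overline K^\times$ with the following properties: the points of $\Omega$ lie in distinct $q$-orbits, these orbits avoid the zeros of $\det C$, and at least $\varepsilon|\Omega|$ points are good.

We shall choose a small $\eta\le\varepsilon/8$, then $\Omega$ large in terms of $\eta$, and finally let an integer $T$ tend to infinity. The letters $c,c_1,\theta$ denote positive constants independent of $\eta,\Omega,T$, and $c$ may change from line to line. Implied constants in $O(\cdot)$ may depend on $\eta$ and $\Omega$. Write $|\cdot|_\rho$ for the $w$-adic maximum on $|u|_w=\rho$. We have
\begin{equation}\label{growth}
\log|Y|_\rho\le c\log^2\rho\quad(\rho\ge2),\qquad \hgt(Y_0,\dots,Y_i)\le ci^2\quad(i\ge1).
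\end{equation}
The first bound comes from iterating the equation. For the second, the equation expresses $Y_i$, for large $i$, through a bounded number of preceding coefficients by matrices of height at most $ci$.

{\bf Step 2: the auxiliary function.} Put
$$
\nu=\max_{\N\ne0}\frac1{\dim\N}\sum_{x\in\Omega}\dim(\N_x\cap\W_x),
$$
the maximum being over submodules. Then $(1-\frac\varepsilon2)|\Omega|\le\nu\le|\Omega|$. Fix $\N$ attaining it, and let $m=\dim\N$ and $N=m\nu$. Choose $G_1,\dots,G_N\in\N$ whose finite poles are simple and lie in $\Omega$, and whose residues form a basis of $\bigoplus_x(\N_x\cap\W_x)$. This can be done over $K$ because $\Omega$ is Galois-stable. Consider
$$
G=\sum_{j=0}^{T-1}\sum_{b=1}^Ny_{jb}\,\sigma^jG_b,\qquad y_{jb}\in K .
$$
Here $\sigma^jG_b=G_b(q^{-j}u)C(q^{-j}u)\cdots C(q^{-1}u)$. Its poles are simple and lie at the points $q^jx$, $x\in\Omega$, with residues
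\begin{equation}\label{res}
q^j({\rm Res}_xG_b)\,C(x)C(qx)\cdots C(q^{j-1}x).
\end{equation}
Hence $G\ne0$ unless all $y_{jb}$ vanish. Moreover, $F:=GY$ has no pole at $q^jx$ if $x$ is good.

Let $\kappa=\lfloor(1-2\eta)\nu T\rfloor$. We require $\deg G\le-\kappa$, where $\deg$ is the largest degree of a coordinate. On $\N$, all coordinates are combinations of $m$ suitable ones with coefficients regular at $\infty$. So the number of linear conditions is at most
$$
m(\kappa+T\deg C+O(1))\le(1-\eta)NT .
$$
Their coefficients are Laurent coefficients at $\infty$ of the $\sigma^jG_b$. Those of $G_b$, up to the order $\kappa+T\deg C$ that we need, have joint height $O(T)$. The substitutions $u\mapsto q^{-j}u$ add at most $c\kappa T$, and the products of the matrices $C$ add at most $cT^2$. So the system has height at most $c\kappa T$. By Siegel's lemma (over $\C(t)$, by counting coefficients of polynomials) it has a nonzero solution with
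$$
\hgt(y_{jb})\le c\kappa T/\eta .
$$

{\bf Step 3: $F$ vanishes to high order at $0$.} Let $\Pi=\prod(u-q^jx)$, over $0\le j<T$ and the points $x\in\Omega$ which are not good. Then $\Pi F$ is entire. Since $\eta\le\varepsilon/8$,
$$
\deg\Pi\le(1-\varepsilon)|\Omega|T\le(1-\tfrac\varepsilon4)\kappa,\qquad \log|\Pi(0)|_w\ge-c\kappa T .
$$
Fix $\rho_0\ge2$ exceeding all $|x|_w$, $x\in\Omega$. We have $\log|\Pi G|_{\rho_0}\le c\kappa T/\eta$. Also $\Pi G$ is holomorphic for $|u|_w\ge\rho_0$ and vanishes to order at least $\varepsilon\kappa/4$ at $\infty$. By the maximum principle and \eqref{growth}, for $\rho\ge\rho_0$,
$$
\log|\Pi F|_\rho\le c\kappa T/\eta-\tfrac{\varepsilon}4\kappa\log(\rho/\rho_0)+c\log^2\rho .
$$
Take $\log\rho$ to be a small constant multiple of $\kappa$. The right side is then at most $c\kappa T/\eta-c_1\kappa^2$.

Let $F_iu^i$ be the first nonzero term of $F$. Since $\Pi(0)F_i$ is a Taylor coefficient of $\Pi F$, we get $\log|F_i|_w\le c\kappa T/\eta-c_1\kappa^2$. On the other hand, $F_i=\sum y_{jb}q^{-ji}(G_bY)_i$. If $i\le\kappa$, this and \eqref{growth} give $\hgt(F_i)\le c\kappa T/\eta+ci^2$. By the product formula $\log|F_i|_w\ge-\hgt(F_i)$, so
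$$
c_1\kappa^2\le c\kappa T/\eta+ci^2 .
$$
The ratio $\kappa/T$ is as large as we like when $\Omega$ is large. Therefore
\begin{equation}\label{order}
\ord_0F\ge\theta\kappa ,
\end{equation}
with $\theta$ independent of $\eta$ and $\Omega$.

{\bf Step 4: the zero estimate.} We first claim that every nonzero submodule contains a row $E\in K[u]^n$ with $\ord_0(EY)\le c$. The simple submodules of $\M$ fall into finitely many isomorphism classes $\mathcal S$, and each ${\rm Hom}(\mathcal S,\M)$ is finite-dimensional over $K$. Evaluating these homomorphisms at one nonzero vector of each $\mathcal S$, we obtain a finite-dimensional $K$-space which meets every nonzero submodule nontrivially. Clear its denominators. The order of $EY$ is bounded on its nonzero elements, which proves the claim.

Let $\N'$ be the submodule generated by $G$, and $m'=\dim\N'\le n$. Let $E_1,\dots,E_{m'}$ be a basis of the $K[u]$-module $\N'\cap K[u]^n$. Then
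$$
G\wedge\sigma G\wedge\dots\wedge\sigma^{m'-1}G=\phi\cdot E_1\wedge\dots\wedge E_{m'},\qquad \phi\in K(u)^\times ,
$$
and the wedge on the right vanishes at no finite point. We estimate $\phi$ in three ways.

At $\infty$ we have $\deg\phi\le-m'\kappa+O(1)$.

At $0$, write the rows $\sigma^iG$ in the basis $E_j$, apply them to $Y$, and use Cramer's rule. This gives $\ord_0(\phi E_jY)\ge\ord_0F$ for all $j$. By the claim, $\ord_0\phi\ge\ord_0F-c$.

The finite poles of $\phi$ lie at points $q^jx$ with $x\in\Omega$ and $0\le j<T+n$. At such a point the rows $\sigma^iG$ have at most simple poles. By \eqref{res} and the $\sigma$-stability of $\N'$, their residues lie in $(\N'_x\cap\W_x)C(x)\cdots C(q^{j-1}x)$. So the pole of $\phi$ has order at most $\dim(\N'_x\cap\W_x)$. By the definition of $\nu$, there are at most $m'\nu(T+n)$ finite poles in total.

Since $\deg\phi$ is the number of finite zeros minus the number of finite poles, \eqref{order} yields
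$$
\theta\kappa-m'\nu T\le-m'\kappa+O(1).
$$
Letting $T\to\infty$, we get $(m'+\theta)(1-2\eta)\le m'$. This is false if $\eta$ was chosen with $(n+\theta)(1-2\eta)>n$.
\end{proof}

\subsection{Zeros along one orbit}
The classical Skolem--Mahler--Lech theorem says that a nonzero complex exponential polynomial has finitely many integer zeros if no ratio of two distinct bases is a root of unity.

\begin{lemma}\label{sml}
Let $q,y_j\in\C((\tau))$ with $0<|q|<1$. Suppose that
$$
y_{j+n}=\sum_{i=0}^{n-1}a_i(q^j)y_{j+i}\qquad(j\gg0),
$$
where the $a_i$ are germs of meromorphic functions at $0$ over $\C((\tau))$. If $y_j=0$ for infinitely many $j$, then $y_j=0$ along an infinite arithmetic progression.
\end{lemma}

\begin{proof}
We use induction on $n$, and freely adjoin roots of $\tau$ and $q$. The case where all $a_i$ vanish is trivial. Multiplying $y_j$ by $q^{\mu j(j-1)/2}$, $\mu\in\Q$, multiplies $a_i(x)$ by a constant times $x^{\mu(n-i)}$. So, after replacing $q$ by a root, we may assume that all $a_i$ are holomorphic at $0$ and some $a_i(0)\neq0$. Then $Z_j=(y_j,\dots,y_{j+n-1})^{\rm T}$ satisfies $Z_{j+1}=M(q^j)Z_j$, where $M=\sum M_ix^i$ and $M_0$ is not nilpotent. Let $\Gamma$ be the group generated by $q$ and the nonzero eigenvalues of $M_0$.

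For large $j_0$, the series $g(z)=\sum_{j\ge j_0}Z_jz^j$ converges near $0$ and satisfies
$$
(1-zM_0)g(z)=Z_{j_0}z^{j_0}+z\sum_{i\ge1}M_i\,g(q^iz).
$$
This identity extends $g$ meromorphically to all $z$, with poles in $\Gamma$. So for each $\rho>0$, $y_j$ is $O(\rho^j)$ plus an exponential polynomial in $j$ whose bases lie in $\Gamma$ and have absolute value $>\rho$.

The leading coefficients of elements of $\Gamma$ form a finitely generated subgroup of $\C^\times$. Let $e$ be the order of its torsion subgroup, and restrict $j$ to a class modulo $e$ containing infinitely many zeros of $y$. Suppose one of the above exponential polynomials is nonzero on this class. Take its terms with bases of maximal absolute value $|\tau|^b$, divide by $\tau^{bj}$, and expand in powers of $\tau$. Each coefficient is a complex exponential polynomial to which the classical theorem applies. Applying it to the first nonzero one gives $|y_j|\ge c|\tau|^{bj}$ for large $j$ in the class, a contradiction. Hence $y_j=O(\rho^j)$ on the class, for every $\rho>0$.

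Now $y_j,y_{j+e},\dots,y_{j+(n-1)e}$ are linear forms in $Z_j$ with coefficients holomorphic in $q^j$. If these forms are dependent, the restricted sequence satisfies a recurrence of order $<n$, and we are done by induction. Otherwise we can solve for $Z_j$, and $Z_j=O(\rho^j)$ on the class for every $\rho$. Let $\gamma$ be an eigenvalue of $M_0$ of maximal absolute value. The matrices $q^iM_0-\gamma$, $i\ge1$, have bounded inverses, so there is a convergent row $w(x)\ne0$ with $w(qx)M(x)=\gamma w(x)$. Then $w(q^j)Z_j$ is a constant times $\gamma^j$, and the constant must be $0$. This is again a recurrence of order $<n$ for the restricted sequence.
\end{proof}

We now return to the functions $h$ and $Y$ of Theorem \ref{th1}.

\begin{proposition}\label{orbit}
Let $(P,\chi)$ be non-triangular and let $x$ be a nonzero Puiseux series in $t$. Then $h(q^{-j}x)=0$ for only finitely many $j\in\Z$.
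\end{proposition}

\begin{proof}
Since $h(0)=1$, only the range $j\to+\infty$ matters.

{\bf Case 1: $C$ is invertible on $xq^\Z$.} By \eqref{system}, $h$ satisfies a scalar linear $q$-difference equation, so Lemma \ref{sml} applies to $y_j=h(q^{-j}x)$. If there are infinitely many zeros, we may thus assume that $h(q^{-ej}x)=0$ for some $e\geq1$ and all $j\ge0$.

As before, put $\sigma G=G(u/q)C(u/q)$ for rational rows $G$. Let $\N$ be the span of the rows $\sigma^{ei}\ell$, $i\ge0$, so that $\sigma^e\N=\N$. For all but finitely many $\xi$, the values of these rows span $\N_\xi$. Hence $\N_\xi Y(\xi)=0$ for $\xi=q^{-ej}x$ with $j\gg0$. Since $C$ is invertible on the orbit, the conditions $\N_\xi Y(\xi)=0$ at $\xi$ and at $q^{-e}\xi$ are equivalent. So $h(q^{ej}x)=0$ for all $j\in\Z$, contradicting $h(0)=1$.

{\bf Case 2: $C$ is singular somewhere on $xq^\Z$.} By Lemma \ref{inv} and transposition, we may assume that $\chi=1$, $k_-=1$, $\beta:=R(0)\ne0$ and $x=\beta^{-1}$. By Lemma \ref{conv} it suffices to show that, for large $j$, the complex function $h(\beta^{-1}q^{-j})$ of $t$ is not identically zero.

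Take $s$ with ${\rm Re}(s)>0$ outside a countable set. On generating functions of $\ell^1$-sequences, $B$ acts by
$$
F(z)\mapsto R(qz)F(qz)+\frac{F(1)}{1-qz}.
$$
This is a triangular operator plus an operator of rank one. So, as in \cite{EK}, Subsection 4.4, $h(u)=(\beta u;q)_\infty\Phi(u)$, where for small $u$
$$
\Phi(u)=1-\sum_{n\ge1}\frac{R(q)\cdots R(q^{n-1})}{1-q^n}u^n=\sum_{n\ge0}\widetilde R(1)\widetilde R(q)\cdots\widetilde R(q^{n-1})u^n ,
$$
with $\widetilde R(z)=\frac{1-z}{1-qz}R(z)$. Let $E(z)=\sum e_jz^j$, $e_j\in\C(t)$, be the solution of
$$
E(qz)=\beta^{-1}\widetilde R(z)E(z),\qquad E(0)=1 .
$$
For $|q|<1$ we have $E(z)=\prod_{i\ge0}\beta/\widetilde R(q^iz)$, and $E(1)\ne0,\infty$ by Lemma \ref{att0}. Thus $\Phi(u)=E(1)^{-1}\sum_nE(q^n)(\beta u)^n$. Expanding $E(q^n)$ in powers of $q^n$, we see that $\Phi$ has at most a simple pole at $\beta^{-1}q^{-j}$, with residue a nonzero multiple of $e_j$. So $h(\beta^{-1}q^{-j})=0$ if and only if $e_j=0$.

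To see that the rational functions $e_j$ are nonzero, evaluate them at a generic $t$ with $|t|>t_0$. There $|q|>1$, and
$$
E(z)=\frac1{1-z}\prod_{i\ge1}\beta^{-1}R(q^{-i}z).
$$
The product is holomorphic for $|z|<|q|$, and nonzero at $z=1$ by Lemma \ref{att0}. Hence $e_j$ tends to a nonzero limit as $j\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{th2}, \ref{th3} and \ref{th4}}

\subsection{Proof of Theorem \ref{th2}}
Suppose $(P,\chi)$ is triangular. If $\chi\ne1$, then $B$ is a triangular matrix and $h=(\zeta_0u;q)_\infty$. If $\chi=1$ and $P$ is a monomial, then $h=1-\frac u{1-q}$. In the remaining case we may assume, after transposition and rescaling, that $P=(x-by)^d$ with $|b|\le1$. Then $A_{P,s}$ preserves the finite-dimensional space of $p^n\Z_p$-invariant functions and acts there by a matrix over $\Q(t)$. These spaces have dense union, so the induced operators on the quotients tend to $0$ in norm. Every nonzero eigenvalue is therefore an eigenvalue of one of these countably many matrices, and every branch is algebraic.

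Now let $(P,\chi)$ be non-triangular. Apply Theorem \ref{fin} with $K=\C(t)$, $w$ the place $t=0$, and $\varepsilon=1$. It shows that the monic irreducible divisors of $h$ form finitely many equivalence classes. By Proposition \ref{orbit}, each class contains finitely many of them. By Proposition \ref{conj}, only finitely many algebraic functions occur as eigenvalue branches.

For any other monic irreducible $f\in\overline\Q(t)[u]$, the resultant of $f$ and $\bar h$ is nonzero, so it vanishes at countably many $t$. There are countably many such $f$. Hence, outside a countable set of $s$, every zero of $h$ which is algebraic over $\Q(t)$ is a root of one of the finitely many divisors of $h$.

It remains to show that $h_n\ne0$ for infinitely many $n$. Indeed, outside a countable set of $s$ the function $h$ is then entire of order $0$ and not a polynomial, so it has infinitely many zeros.

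Let $\chi=1$. At $t=t_0$ the matrices $C_0,C_1$ are regular, and $1$ is a simple eigenvalue of $C_0$ with projector $\one\ell$. Since $\ell C_1\one=-\zeta_0$, formula \eqref{series} gives $h_n\sim(-\zeta_0)^n/(q;q)_n$ as $t\to t_0$. So $h_n\ne0$ by Lemma \ref{att0}.

Let $\chi\ne1$. Summing over translates of closed paths, we get
$$
\Tr B^n=\frac{w_n}{1-q^n},\qquad w_n=\sum_{\min m_i=0}q^{m_1+\dots+m_n}\zeta_{m_1-m_2}\cdots\zeta_{m_n-m_1},
$$
a finite sum. When $q^n=1$, $w_n$ is the constant term of $\prod_{i=1}^nR(q^iz)$. If $h$ were a polynomial in $u$, all the traces would be regular outside one finite set of $t$. Choose $t$ outside this set, with $q$ a root of unity of some order $m$, the $\zeta_j$ finite, and $\zeta_{k_+}\zeta_{-k_-}\ne0$. Then all positive powers of $\prod_{i=1}^mR(q^iz)$ have zero constant term. By \cite{DK}, a Laurent polynomial with this property is a polynomial in $z$ or in $z^{-1}$. This contradicts $k_\pm\ge1$. \qed

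\subsection{Proof of Theorem \ref{th3}}
(i) Let $\chi=1$. For $0<|t|<t_0$ and $|q|^{1/2}<\varrho<|q|^{-1/2}|t|^r$, the matrix
$$
B_\varrho=\big(q^{\frac{m+n}2}\varrho^{m-n}\zeta_{m-n}\big)_{m,n\ge0}
$$
has summable entries. Its characteristic function is $h$, by \eqref{B} and analytic continuation. For $0<t<t_0$ the entries are positive. By the Perron--Jentzsch theorem, the spectral radius $\lambda(t)$ is a simple eigenvalue, so it is real analytic on $(0,t_0)$. For $s>0$ it is also the spectral radius of $A_{P,s}$, since a nonnegative top eigenfunction can be averaged over $\Z_p^\times$.

At $t=t_0$, the function $\sum\zeta_j\varrho^j$ tends to infinity at both ends of the interval $1<\varrho<t_0^r$. Fix $\varrho$ where it attains its minimum $\mu$. Put $\epsilon=t_0-t$ and $T_t=(\varrho^{m-n}\zeta_{m-n})_{m,n\geq0}$, so that $\|T_t-T_{t_0}\|=O(\epsilon)$. We claim that
\begin{equation}\label{edge}
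\lambda\to\mu\quad\text{and}\quad(\mu-\lambda)/\epsilon\to+\infty\qquad(\epsilon\to0^+).
\end{equation}

The numbers $\varrho^j\zeta_j(t_0)/\mu$ are the step probabilities of a random walk with mean zero and finite variance. Let $p_n$ be its probability of being at the origin at time $n$; then $p_n^{1/n}\to1$. By positivity, $\lambda^n\ge(B_\varrho^n)_{mm}$. Letting $\epsilon\to0$ and then $m\to\infty$ gives $\liminf\lambda^n\ge\mu^np_n$. So $\liminf\lambda\ge\mu$.

Next, let $\phi$ be a positive unit eigenvector for $\lambda$. Put $\psi_m=q^{m/2}\phi_m$ for $m\geq0$ and $\psi_m=0$ for $m<0$. Then $\lambda=\langle T_t\psi,\psi\rangle$, and
$$
\langle T_{t_0}\psi,\psi\rangle=\mu\|\psi\|^2-\tfrac12\sum_j\varrho^j\zeta_j(t_0)\sum_m(\psi_m-\psi_{m-j})^2 .
$$
Hence, for some $c>0$,
$$
\mu-\lambda\ge\mu\sum_m(1-q^m)\phi_m^2+c\sum_m(\psi_m-\psi_{m-1})^2-O(\epsilon).
$$
If $(\mu-\lambda)/\epsilon$ were bounded above along a sequence, both sums would be $O(\epsilon)$. The first bound keeps half of the mass of $\phi$ in a fixed finite set of indices. The second, with $\psi_{-1}=0$, forces $\phi_m\to0$ for each $m$. This contradiction proves \eqref{edge}.

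Suppose $\lambda$ is algebraic. By \eqref{edge}, its Puiseux expansion is $\mu-c\epsilon^\alpha+\cdots$ with $c>0$ and $0<\alpha<1$. The conjugate $\mu-ce^{2\pi i\alpha}\epsilon^\alpha+\cdots$ has absolute value greater than $\lambda$ for small $\epsilon$. By Proposition \ref{conj} it is an eigenvalue of $B_\varrho$, which is impossible.

(ii) Replacing $\zeta_j$ by $\zeta_{-j}$ does not change the principal minors of $B$, so we may assume $k_-=1$. Suppose $\lambda$ is an algebraic branch, and let $L=\C(t,\lambda)$. Define $\phi_m\in L$ by $\phi_0=1$, $\phi_m=0$ for $m<0$, and
\begin{equation}\label{hess}
\lambda q^{-m}\phi_m=\sum_{j=-1}^{k_+}\zeta_j\phi_{m-j}\qquad(m\ge0).
\end{equation}
At a place $v$ of $L$ not above $t=0$ we have $|q^{-1}|_v\le1$. So $\log|\phi_m|_v\le c_vm$, with $c_v=0$ for almost all $v$.

Let $v$ lie above $t=0$. Then $B$ is a completely continuous operator on null sequences over $L_v$. Its Fredholm determinant is $h$, since the proof of Theorem \ref{th1} applies over $L_v$. By Proposition \ref{conj}, $h(\lambda^{-1})=0$ in $L_v$. By the Fredholm alternative \cite{Se}, $B$ has an eigenvector with eigenvalue $\lambda$ tending to zero, and by \eqref{hess} it is proportional to $\phi$. From
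$$
|\phi_m|_v\le c|q|_v^m\sup_{i\ge m-k_+}|\phi_i|_v
$$
we then get $\log|\phi_m|_v\le-c'm^2$ for large $m$, with $c'>0$.

By the product formula, $\phi_m=0$ for large $m$. But if $\phi_m$ is the last nonzero term, equation \eqref{hess} with index $m+k_+$ gives $\zeta_{k_+}\phi_m=0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{th4}}
Apply Theorem \ref{fin} to the number field $K=\Q(\chi,t)\subset\C$, with its given archimedean place and $\varepsilon=1/D$. This proves the first statement.

If $R(0),R(\infty)\in\{0,\infty\}$, then by Lemma \ref{inv} the map $(u,y)\mapsto(u/q,C(u/q)y)$ is an automorphism of the affine variety $\C^\times\times\mathcal F$. By Bell's theorem \cite{Be}, the set of times at which an orbit of such an automorphism meets a closed subvariety is the union of a finite set and finitely many doubly infinite arithmetic progressions. Apply this to the orbit of $(x,Y(x))$ and the hyperplane $\ell y=0$. No progression occurs, since $h(0)=1$. So each $q$-orbit contains finitely many zeros of $h$. \qed

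\section{Examples}

\subsection{Polynomials without roots modulo $p$}
Let $Q\in\Z_p[x]$ have a reduction of degree $r\ge2$ with no roots in $\mathbb F_p$, and let $\chi=1$. Put $b=t^{-r}$. Then $\zeta_j=b^{\max(j,0)}$ and $k_\pm=1$. In the basis $\one,X$, formula \eqref{Cdef} gives
$$
C_0=\begin{pmatrix}1&0\\0&b\end{pmatrix},\qquad C_1=\begin{pmatrix}-1&b\\-1&b\end{pmatrix}.
$$
The series \eqref{series} yields
$$
h(u)=\sum_{n\ge0}\frac{(-1)^nq^{\frac{n(n-1)}2}(1-b)^nu^n}{(b;q)_n(q;q)_n},
$$
the Hahn--Exton $q$-Bessel function found in \cite{EK}, Subsection 5.1. By Theorem \ref{th2}, all but finitely many of its zeros are transcendental functions of $p^s$. Moreover $R(0)=R(\infty)=0$. So for each rational $s>0$, only finitely many of its infinitely many zeros are algebraic of any given degree.

\subsection{A product of two linear forms}
Let $P=(y-p^{-m}x)(y-p^nx)$ with $m,n\ge1$, and let $\chi\ne1$. Put
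$$
\gamma=\frac1{1-p^{-1}}\int_{\Z_p^\times}|1-x|^s\chi(x)\,|dx|.
$$
This function has a pole at $t=p$, so it is nonzero. We have $R(z)=\gamma(z^{-m}+t^{-m-n}z^n)$, hence $k_-=m$ and $k_+=n$. Thus Theorems \ref{th2} and \ref{th4} apply for every $\chi\ne1$, the finiteness statement of the latter included. If $m=1$ or $n=1$, Theorem \ref{th3} shows that none of these operators has an algebraic eigenvalue branch. For $m=n=1$ the matrix $B$ is tridiagonal with zero diagonal, and
$$
h(u)=\sum_{j\ge0}\frac{(-1)^jq^{j(2j-1)}}{(q^2;q^2)_j}\Big(\frac{\gamma u}t\Big)^{2j}
$$
is Ramanujan's entire function with base $q^2$, up to a change of variable.

\end{document}
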